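# Grazing Resonances and Enhanced Recoils from Generic Black-Hole Binaries

Claude

*Autonomous unpublished manuscript*

## Abstract

We find that the maximum recoil of a bound black-hole binary decreases with the mass ratio $q$ more slowly than any law obtained so far. Merger kicks scale as $q^2$ and the known resonant kicks as $q^{3/2}$. An inspiral that is both eccentric and inclined can meet a resonance tangentially, which gives $V\propto q^{4/3}$. We locate such inspirals using the exact Kerr frequencies, one family lying near spin $a=0.9596$. We then solve the motion near the last stable orbit and find inspirals with a third-order contact, for which $V\propto q^{5/4}$. This solution holds to leading order in the ratio of radial to polar frequency, which is $0.016$ in our example. It expresses the kick through the thrust of circular inclined orbits, for which we rely on published perturbative calculations. The gain over the known laws is unbounded as $q\to0$. The records for comparable masses are unaffected.

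## 1. Introduction

A basic question about black-hole mergers is how fast gravitational radiation can propel the remnant of a binary with a given mass ratio $q\le1$. Campanelli et al. (2007) and González et al. (2007) showed that misaligned spins can dominate the recoil. The former predicted nearly $4000\ {\rm km\,s^{-1}}$ for equal masses and proposed a formula for generic binaries that falls off as $q^2$. The equal-mass maximum was later raised to about $5000\ {\rm km\,s^{-1}}$ for quasi-circular orbits (Lousto & Zlochower 2011) and to $28{,}562\ {\rm km\,s^{-1}}$ for high-energy collisions (Healy & Lousto 2023). The $q^2$ dependence was tested by Lousto & Zlochower (2009) and is built into current analytic fits (Islam et al. 2026).

Hirata (2011) discovered that $q^2$ is not the limit. When a circular inclined orbit passes through an azimuthal-polar resonance, its thrust keeps one direction for many orbits and the kick scales as $q^{3/2}$. Van de Meent (2014) obtained the same power for eccentric equatorial orbits, with kicks up to $3\times10^4q^{3/2}\ {\rm km\,s^{-1}}$. To our knowledge, no slower decline has been exhibited.

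Both calculations used orbits with only two frequencies, whose ratio sweeps through the resonant value at a nonzero rate. Here we consider a non-spinning hole on an eccentric, inclined orbit about a rapidly spinning one. With three frequencies the detuning can turn around, and the spin can be chosen so that it turns exactly on resonance. We find that this lowers the exponent to $4/3$, and that also adjusting the eccentricity lowers it to $5/4$.

The integrals that arise are the fold and cusp integrals of diffraction theory (Berry & Upstill 1980). An enhancement at merging resonance crossings was seen by Eleni et al. (2024) for a different effect, the excitation of eccentricity in non-Kerr metrics.

## 2. Techniques

We set $G=c=M=1$, where $M$ is the larger mass. A bound Kerr geodesic is labeled by $I=(a,E,L,Q)$ and has angle variables $\psi_i$ and frequencies $\Omega_i$. Its inclination is given by $\tan\iota=\sqrt Q/L$. For even $k$ we define a resonant angle and its detuning,

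$$\chi=\psi_\phi-k\psi_\theta+\psi_r,\qquad \nu=\Omega_\phi-k\Omega_\theta+\Omega_r. \tag{1}$$

We use the standard small-$q$ expansion of the motion and the radiated momentum (Hinderer & Flanagan 2008; van de Meent 2014),

$$\frac{d\psi}{dt}=\Omega(I)+O(q),\qquad \frac{dI}{dt}=q\,G(I,\vartheta)+O(q^2),$$

$$\frac{d(P_x+iP_y)}{dt}=q^2e^{i\chi}B(I,\vartheta)+O(q^3). \tag{2}$$

Here $\vartheta=(\psi_r,\psi_\theta)$, the functions $G$ and $B$ are smooth, and axisymmetry fixes the dependence on $\psi_\phi$. We call the $\vartheta$-average $A=\langle B\rangle$ the resonant thrust. The adiabatic inspiral $\bar I(\tau)$ solves $d\bar I/d\tau=\langle G\rangle$, with $\tau=qt$. It has a *contact of order $j$* at $I_*=\bar I(0)$ if

$$\nu(\bar I(\tau))=\nu_j\tau^j/j!+O(\tau^{j+1}),\qquad \nu_j\ne0.$$

We define $V_{\max}(q)$ as the supremum of the remnant's speed in the initial center-of-momentum frame, taken over spins and bound initial orbits. If a binary gains velocity $\Delta V$ between two times, the remnant's velocities in the two corresponding frames differ by $\Delta V$. Either time can serve as the initial one, so

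$$V_{\max}\ge|\Delta V|/2 \tag{3}$$

whatever happens during the plunge.

Our one numerical input on the momentum flux comes from Hirata (2011). A circular inclined orbit with $\Omega_\phi=k\Omega_\theta$ has mean flux $q^2f\,e^{i(\psi_\phi-k\psi_\theta)}$. At $a=0.998$ he found $|f|=4.15\times10^{-4}$ for $k=2$ and $\iota=20^\circ$. For $k=4$ he found a nonzero kick that peaks at about $3\times10^{-5}q^{3/2}$ near $\iota=15^\circ$. We performed no simulations, and the numbers in Section 3 are evaluations of analytic expressions.

## 3. Results

*The kick at a contact of order $j$:* The oscillating part of the self-force could spoil the coherence of the thrust through radial-polar resonances (Flanagan & Hinderer 2012). To exclude this we take $\Omega_r/\Omega_\theta$ at $I_*$ to be Diophantine, as almost every real number is. The operator $\mathcal L=\Omega(I_*)\cdot\partial_\vartheta$ is then invertible on smooth functions of zero mean.

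Let $\delta=q^{1/(j+1)}$, fix $\Lambda>0$, and follow the solution with $I(0)=I_*$ over $|t|\le\Lambda\delta/q$. In this interval $I-I_*=O(\delta)$. Define

$$C_1=\mathcal L^{-1}(G-\langle G\rangle),\qquad C_{n+1}=-\mathcal L^{-1}\big\{[\Omega(I)-\Omega(I_*)]\cdot\partial_\vartheta C_n\big\}.$$

The terms of $C=C_1+\dots+C_{j+1}$ telescope to give $\Omega\cdot\partial_\vartheta C=G-\langle G\rangle+O(\delta^{j+1})$. Since $\delta^{j+1}=q$, the variable $I-qC$ obeys the averaged equation up to $O(q^2)$. Hence $I(t)=\bar I(qt)+O(q)$. Integrating $d\chi/dt=\nu+O(q)$, we obtain

$$\chi=\chi(0)+\frac{\nu_js^{j+1}}{(j+1)!}+O(\delta),\qquad s=\frac{qt}{\delta}.$$

The nonresonant part of the flux satisfies

$$e^{i\chi}(B-A)=\frac{d}{dt}\big[e^{i\chi}\mathcal L^{-1}(B-A)\big]+O(\delta),$$

so it contributes only at relative order $\delta$. The same holds for the $z$-flux, whose $\vartheta$-average vanishes by reflection symmetry. Momentum balance then gives

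$$\Delta V_x+i\Delta V_y=-q^{1+\frac1{j+1}}\left[A(I_*)e^{i\chi(0)}\int_{-\Lambda}^{\Lambda}e^{i\nu_js^{j+1}/(j+1)!}\,ds+O(\delta)\right]. \tag{4}$$

Letting $q\to0$ and then taking $\Lambda$ large,

$$|\Delta V|\simeq c_j\,|A|\,|\nu_j|^{-\frac1{j+1}}\,q^{1+\frac1{j+1}}, \tag{5}$$

with $c_1=\sqrt{2\pi}$, $c_2=2^{4/3}\pi\,{\rm Ai}(0)=2.81$, and $c_3=2\cdot24^{1/4}\,\Gamma(5/4)=4.01$. The case $j=1$ is the known $q^{3/2}$ law. It remains to show that $j=2$ and $j=3$ occur in Kerr with $A\ne0$.

*Second-order contact:* In the limit of small eccentricity $e$ and small $\iota$, the frequencies are the epicyclic ones (Aliev & Galtsov 1981). With $w=a/\sqrt r$ and $v=1-w$, the ratios $\sigma=\Omega_\theta/\Omega_\phi$ and $\rho=\Omega_r/\Omega_\phi$ obey

$$\sigma^2=1-\frac{w(1+3v)}{r},\qquad \rho^2=1-\frac{1+2v+3v^2}{r}. \tag{6}$$

Write $n=\nu/\Omega_\phi=1-k\sigma+\rho$, and let $\mathsf D=-2r\,\partial_r$ at fixed $a$. Then $\mathsf Dw=w$, $\mathsf D\sigma=-6wv/(r\sigma)$, and $\mathsf D\rho=-6v^2/(r\rho)$. The conditions $n=\mathsf Dn=0$ therefore become

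$$\sigma=\frac{kw}{k^2w-v},\qquad \rho=\frac{v}{k^2w-v}.$$

Eliminating $r$ from Eq. (6) leaves

$$6v^2(k^2w-v)^2=k^2w^2(1+2v+3v^2)-v^2w(1+3v). \tag{7}$$

The difference of the two sides changes sign on $0.31<v<0.32$ for $k=2$, and on $0.11<v<0.12$ for $k=4$. Table 1 lists the resulting orbits. Both are stable and have $a<1$. For $k=2$, the node and the argument of periapsis advance at the same rate.

**Table 1.** Second-order contacts in the limit $e,\iota\to0$.

| $k$ | $v$ | $a$ | $r$ | $\sigma$ | $\rho$ |
|---|---|---|---|---|---|
| 2 | 0.3137 | 0.9596 | 1.955 | 0.5645 | 0.1290 |
| 4 | 0.1160 | 0.99718 | 1.2725 | 0.2521 | 0.00827 |

At these points

$$\frac{\partial n}{\partial w}\bigg|_r=\frac{k(2-w)}{r\sigma v}>0,\qquad \mathsf D^2n=\mathsf D\rho\left[\frac{6v^2}{r\rho^2}-\frac1v-\frac{6wv}{r\sigma^2}\right].$$

The bracket equals $12.9$ for $k=2$ and $912$ for $k=4$. Circular orbits shrink (Finn & Thorne 2000), so $\nu_2=(dr/d\tau)^2\partial_r^2\nu\ne0$. The Jacobian of $(\nu,d\nu/d\tau)$ with respect to $(a,r)$ is $\partial_a\nu\,(dr/d\tau)\,\partial_r^2\nu$, which is also nonzero. By the implicit function theorem, there is a second-order contact for every sufficiently small $e$ and $\iota$. This argument needs no values of the fluxes.

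*Motion near the last stable orbit:* The $k=4$ orbit is almost marginally stable, which lets us follow its family analytically as $e$ grows. In Mino time $\lambda$ (Mino 2003), with frequencies $\Upsilon_i$,

$$\left(\frac{dr}{d\lambda}\right)^2=R(r),\qquad \frac{d\phi}{d\lambda}=\Phi(r)+\frac{L}{\sin^2\theta},\qquad \Phi=\frac{a(2Er-aL)}{r^2-2r+a^2}.$$

At marginal stability, three roots of the quartic $R$ coincide. Let $z$ be the displacement of $r$ from the mean of these roots. Let $\chi_0$ be $\phi$, with its polar oscillation removed, minus $k$ times the polar phase. To leading order in $z$,

$$\dot z^2=\beta\,(g+\mu z-z^3),\qquad \dot\chi_0=N_0-\gamma z. \tag{8}$$

Here a dot denotes $d/d\lambda$, and $\beta=-\partial_r^3R/6$ and $\gamma=-\partial_r\Phi$ are evaluated on the marginal orbit. This cubic potential is familiar from the transition to plunge (Ori & Thorne 2000; O'Shaughnessy 2003; Apte & Hughes 2019). As those studies show, radiation reaction decreases $\mu$ at a nonzero rate.

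While the well closes, $E$, $L$ and $Q$ change by only $O(\mu)=O(z^2)$. Thus $\beta$, $\gamma$ and $N_0$ are constant at this order, as are $\dot\mu$ and the polar-averaged radial self-acceleration $F$. Differentiating the first of Eqs. (8) along the forced motion gives $\beta(\dot g+z\dot\mu)=2F\dot z$. The right side averages to zero, so

$$\frac{dg}{d\mu}=-\zeta,\qquad \zeta\equiv\langle z\rangle. \tag{9}$$

This is conservation of the radial action. The detuning in Mino time is

$$N=N_0-\gamma\zeta+\Upsilon_r.$$

Let a prime denote $d/d\mu$ along the inspiral, and set $S=\zeta'/\Upsilon_r'$. Then

$$N'=\Upsilon_r'\,(1-\gamma S). \tag{10}$$

A second-order contact requires $N=0$ and $\gamma S=1$. A third-order contact requires $S'=0$ as well.

*Third-order contact:* To compute $S$, write $p=g+\mu z-z^3$, $T=\oint p^{-1/2}dz$, and $Z=\oint z\,p^{-1/2}dz$. Then $\zeta=Z/T$ and $\Upsilon_r=2\pi\sqrt\beta/T$. Differentiation under the integral, the identity $\oint d(p^{-1/2})=0$, and scaling give

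$$T_\mu=Z_g,\qquad 3Z_\mu=\mu T_g,\qquad 3gT_g+2\mu T_\mu=-\tfrac12T,\qquad 3gZ_g+2\mu Z_\mu=\tfrac12Z.$$

With $D=4\mu^3-27g^2>0$, their solution is

$$T_g=\frac{3(3gT+2\mu Z)}{2D},\qquad T_\mu=-\frac{2\mu^2T+9gZ}{2D}.$$

Using Eq. (9), we find

$$\frac{\Upsilon_r'}{\Upsilon_r}=\frac UD,\qquad \zeta'=\frac WD,\qquad S=\frac{W}{U\Upsilon_r}, \tag{11}$$

where

$$U=\mu^2+9g\zeta+3\mu\zeta^2,\qquad W=\tfrac32\left(\mu g+2\mu^2\zeta+9g\zeta^2+2\mu\zeta^3\right).$$

Note that $D>0$ implies $U>0$. A second differentiation gives

$$U'=2(\mu-3\zeta^2)+(9g+6\mu\zeta)\frac WD,\qquad W'=\tfrac32(g+3\mu\zeta-7\zeta^3)+\frac{3UW}{D}.$$

In $S'/S$, the terms containing $1/D$ combine through the polynomial identity $2U^2-(9g+6\mu\zeta)W=\tfrac12D(\mu-3\zeta^2)$. Measuring $z$ in units of $z_0=(\mu/3)^{1/2}$, so that $\mu=3$, we obtain

$$h\equiv\frac{S'}{S}=\frac{g+9\zeta-7\zeta^3}{3\,(g+6\zeta+3g\zeta^2+2\zeta^3)}-\frac{1-\zeta^2}{2\,(1+g\zeta+\zeta^2)}. \tag{12}$$

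This function depends only on the shape of the orbit. Let $z_1>z_2>z_3$ be the roots of $p$, and set $b=z_1-z_3$, $m=(z_1-z_2)/b$, and $y=(1-m+m^2)^{1/2}$. The orbit is circular at $m=0$ and reaches the separatrix at $m=1$. In terms of the complete elliptic integrals $\mathbf K(m)$ and $\mathbf E(m)$,

$$\frac{g}{z_0^3}=\frac{(1+m)(2m-1)(2-m)}{y^3},\qquad \frac{\zeta}{z_0}=\frac{3\mathbf E/\mathbf K-2+m}{y},$$

$$b=\frac{3z_0}{y},\qquad \Upsilon_r=\frac{\pi\sqrt{\beta b}}{2\mathbf K}. \tag{13}$$

**Table 2.** Values of Eqs. (12) and (13), in units $z_0=1$.

| $m$ | $g$ | $\zeta$ | $h$ |
|---|---|---|---|
| 0.50 | 0 | 0.7915 | $+0.097$ |
| 0.90 | 1.9261 | 0.1945 | $+0.0227$ |
| 0.91 | 1.9406 | 0.1689 | $+0.0068$ |
| 0.92 | 1.9535 | 0.1415 | $-0.0125$ |
| 0.95 | 1.9823 | 0.0450 | $-0.106$ |

Table 2 shows that $h$ has a simple zero at $m_*=0.914$, where $g=1.946$, $\zeta=0.159$, and $U/W=0.874$. The sign change has a simple origin. A nearly circular orbit follows the bottom of the well, which moves inward. An orbit near the separatrix lingers at the top of the barrier, which moves outward.

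The three conditions can now be met in turn. First, $S'=0$ fixes the shape, $m=m_*$. Second, $\gamma S=1$ fixes the size. It reads $\gamma z_0=0.874\,\Upsilon_r$, and Eq. (13) gives $\Upsilon_r=1.049\sqrt{\beta z_0}$, so

$$z_0=0.840\,\beta/\gamma^2,\qquad \Upsilon_r=0.961\,\beta/\gamma. \tag{14}$$

Third, $N=0$ fixes $N_0$. This requires a slight shift of $a$ from the value at which the marginal orbit has $\Omega_\phi=k\Omega_\theta$, since that frequency ratio increases with spin. Each step solves for a simple zero, so the solution is stable under small corrections. The inclination remains free.

For $k=4$ and $a=0.998$, the resonant marginal orbit has $r=1.271$, $E=0.7085$, $L=1.447$, $Q=0.208$, and $\iota=17.5^\circ$. These give $\beta=0.532$, $\gamma=19.6$, and $\Upsilon_\theta=1.656$. The third-order contact then has $e=1.3\times10^{-3}$ and

$$\epsilon\equiv\Omega_r/\Omega_\theta=0.016.$$

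Its radial range is also $0.016$ of its coordinate distance from the horizon. The terms dropped in Eq. (8) are therefore at the percent level, while the two terms of Eq. (12) differ by more than 20% at both ends of Table 2.

As a check, the case $m\to0$ of $\gamma S=1$ gives $\Upsilon_r=3\beta/(2\gamma)$. For $k=4$ and $\iota\to0$, where $\beta=2/3$, $\gamma=19.3$, and $\Upsilon_\theta=1.594$, this predicts $\Omega_r/\Omega_\theta=0.0325$. The exact value from Table 1 is $0.0328$.

Along the curve of third-order contacts, $\epsilon$ runs from $0.021$ at $\iota\to0$ to $0.016$ at $17.5^\circ$. It therefore takes Diophantine values, as Eq. (4) requires.

*The thrust:* Because $\epsilon\ll1$, the trajectory agrees over several polar periods with a resonant circular orbit of phase $\chi_0$. To leading order in $\epsilon$, its polar-averaged flux is thus $q^2fe^{i\chi_0}$, with $f$ evaluated on the marginal orbit. The radial motion modulates this phase. By Eq. (8),

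$$\chi_0=\chi-\psi_r-\frac{\gamma}{\Upsilon_r}\int_0^{\psi_r}(z-\zeta)\,d\psi,$$

where $z=z_3+b\,{\rm dn}^2(\mathbf K\psi_r/\pi)$. Inserting the Fourier series of ${\rm dn}^2$, with nome $x$, and averaging over $\psi_r$ gives

$$A=\frac f\pi\int_0^\pi\cos\Big(\psi+\sum_{l\ge1}b_l\sin l\psi\Big)\,d\psi,\qquad b_l=\frac{2\pi^2\gamma b}{\Upsilon_r\mathbf K^2}\,\frac{x^l}{1-x^{2l}}. \tag{15}$$

For small $m$ this is $A\simeq-fb_1/2$, so the second-order contacts carry thrust and give $|\Delta V|\propto q^{4/3}$.

At $m_*$ we have $x=0.149$, $b_1=1.17$, $b_2=0.170$, and $\sum_{l\ge2}b_l=0.20$. Hence $A/f$ differs from $-J_1(b_1)=-0.49$ by at most $0.20$ and cannot vanish. Adding the term linear in $b_2$, which is $-\tfrac12b_2[J_1(b_1)+J_3(b_1)]$, gives

$$A\simeq-0.53\,f.$$

Finally, Eq. (10) gives $N'''=-\Upsilon_r'(S'/S)'$ at the contact. In the units of Table 2, $U/D=2.07$, $dh/dm=-1.9$, and $m'=-(\zeta+g/2)/(dg/dm)=-0.87$. Multiplying these factors by $\mu^3=27$ yields $|\nu_3|\simeq92\,\Omega_r/\tau_0^3$, where $\tau_0=\mu/|d\mu/d\tau|$. Equation (5) becomes

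$$\boxed{\,|\Delta V|\simeq0.69\,|f|\,\tau_0^{3/4}\,\Omega_r^{-1/4}\;q^{5/4}.\,} \tag{16}$$

The quantities $f$, $\tau_0$ and $\Omega_r$ belong to a fixed orbit about a subextremal hole and do not depend on $q$.

## 4. Discussion

Our main result follows from Eqs. (3) and (16). For some constant $C>0$ and all sufficiently small $q$,

$$V_{\max}(q)\ge C\,q^{5/4}. \tag{17}$$

This exceeds the formula of Campanelli et al. (2007) by a factor growing as $q^{-3/4}$. It exceeds the kicks of Hirata (2011) and van de Meent (2014) by a factor growing as $q^{-1/4}$.

Equation (17) is a perturbative result, and its ingredients differ in status. Equation (4) and the existence of second-order contacts follow from Eq. (2) without further approximation. The third-order contact and Eq. (15) hold to leading order in the small but fixed number $\epsilon$, and we have not bounded the remainder rigorously. Corrections to $A$ could reach about 10%, because the ringdown time at $a=0.998$ is about a tenth of $1/\Omega_r$.

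We also take from numerical work, rather than prove, that $f\ne0$ somewhere on the curve of marginal $k=4$ orbits. The kick quoted by Hirata lies about $2.5^\circ$ in inclination from the marginal orbit, and he does not tabulate $f$ at the endpoint. He attributes the fall of the kick at the end of such a sequence to the diverging inspiral rate. Consistently with this, a smooth thrust $f\propto\iota^4$ gives a kick proportional to $\iota^4(\iota_{\max}^2-\iota^2)^{1/2}$. For $\iota_{\max}=17.5^\circ$ this peaks at $15.7^\circ$, close to where he finds the maximum. A single Teukolsky calculation on the marginal orbit would confirm this input and fix the coefficient in Eq. (16).

We have not determined the optimal exponent. It cannot be less than 1, since the total radiated energy is $O(q)$. Inspirals form a three-parameter family, so isolated fourth-order contacts with $V\propto q^{6/5}$ may exist. Capture into a radial-polar resonance, a possibility raised by van de Meent (2014), might give more, but we know of no example in Kerr.

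## 5. Astrophysical Implications

The figures in this section are order-of-magnitude estimates.

*Ejection:* The $k=2$ contact of Table 1 has $\nu_2=-0.53\,(dr/d\tau)^2$. The quadrupole luminosity gives $dr/d\tau\approx-2.6$, so $|\Delta V|\approx2|A|q^{4/3}$. If $|A|\sim10^{-4}$, a fraction of Hirata's $k=2$ thrust, the kick is about $60\,q^{4/3}\ {\rm km\,s^{-1}}$. Such kicks cannot eject a hole from its host. At realistic mass ratios they remain below the $q^{3/2}$ kicks of highly eccentric orbits.

*Range of mass ratios:* Equation (5) applies when the coherent interval ends before the plunge. This requires $q\ll10^{-4}$ for the $k=2$ contact, which includes many stellar-mass inspirals into supermassive holes. For the $k=4$ third-order contact it requires $q\lesssim10^{-14}$. That configuration therefore constrains the limiting behavior of the two-body problem rather than an observed population.

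*Fitting formulas:* The enhancement at a second-order contact survives for detunings of order $q^{2/3}$, so only a fraction of that order of all inspirals receive it. Population averages are little affected. However, no formula made of $q^2$ and $q^{3/2}$ terms with bounded coefficients can hold uniformly for binaries that are both eccentric and precessing.
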